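\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ch}{{\rm ch}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\mi}[2]{[\,#1\mid #2\,]}

\allowdisplaybreaks
\begin{document}

\begin{center}
{\large \bf Induced log-concavity of equivariant Kazhdan-Lusztig polynomials via a Pl\"ucker relation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Gao, Li, Xie, Yang and Zhang proved that the equivariant Kazhdan-Lusztig polynomials of uniform matroids and $q$-niform matroids are inductively log-concave. Their argument rests on two Schur positivity theorems of Lam, Postnikov and Pylyavskyy. We give a short proof in which those theorems are replaced by one Pl\"ucker relation, itself obtained by expanding a determinant along a row and another along a column. The proof also expresses each difference in question as an explicit sum of at most six products of two skew Schur functions.

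\medskip
\noindent \emph{AMS Classification 2020:} 05B35, 05E05, 20C30

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main theorem of Gao, Li, Xie, Yang and Zhang \cite{GLXYZ}, which asserts the induced log-concavity of the equivariant Kazhdan-Lusztig polynomials of all uniform and $q$-niform matroids. Starting from the known formula for these polynomials, we need only Laplace expansion, the Jacobi-Trudi identity and the Littlewood-Richardson positivity of products of skew Schur functions.

We begin with some background. A real polynomial $\sum_i a_it^i$ is log-concave if $a_i^2\ge a_{i-1}a_{i+1}$ for all $i\ge1$. Elias, Proudfoot and Wakefield \cite{EPW} attached a Kazhdan-Lusztig polynomial to every matroid and conjectured that it has this property. Cheng and Liu \cite{CL} have disproved the conjecture in general, but it holds for several families. Xie and Zhang \cite{XZ} verified it for uniform matroids, and Zhang \cite{Zhang} obtained real-rootedness for sparse paving matroids. For $q$-niform matroids it was established in \cite{GLXYZ} as a consequence of induced log-concavity, a stronger property of the equivariant polynomials of Gedeon, Proudfoot and Young \cite{GPY}.

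The essential step in \cite{GLXYZ} is an inequality between products of skew Schur functions. It is deduced there from two theorems of Lam, Postnikov and Pylyavskyy \cite[Theorem 12 and Corollary 14]{LPP}. These depend on the work of Rhoades and Skandera \cite{RS} and Haiman \cite{Haiman} on immanants, and through it on the Kazhdan-Lusztig conjecture. Combinatorial routes to the same theorems now exist. One uses the Temperley-Lieb crystals of Nguyen and Pylyavskyy \cite{NP}. Another, due to Le and Nguyen \cite{LN} and extending a method of Speyer, uses hives, the octahedron recurrence and discrete convexity. Our proof requires none of these theories.

The tool we use instead is a Pl\"ucker relation whose terms all have the same sign (Lemma \ref{lem-plucker}). This relation is not new. It is a case of an identity of Fulmek and Kleber \cite[Lemma 16]{FK}, restated in \cite[Theorem 1]{Fulmek}, which they proved by a lattice path construction going back to Goulden \cite{Goulden}. We include a direct proof. Quadratic identities of this kind also appear in the work of Kirillov (see \cite[Theorem 1]{FK}) and Kleber \cite{Kleber}, and Pl\"ucker relations were applied to Schur positivity by Bergeron and McNamara \cite{BM} and by Farber, Hopkins and Trongsiriwat \cite{FHT}.

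Let $f_{d,i}$ be the Frobenius characteristic of the $i$-th equivariant Kazhdan-Lusztig coefficient of the uniform matroid of rank $d$ and fixed positive corank. Our contribution is the observation that each step of the chain
\[
f_{d,i}^2\ \ge_s\ f_{d-1,i}\,f_{d+1,i}\ \ge_s\ f_{d,i-1}\,f_{d,i+1}
\]
is a single application of that relation, where $\ge_s$ means that the difference is Schur positive. The idea of passing through an intermediate product comes from \cite[Theorem 3.6]{GLXYZ}, where the product is $f_{d-2,i}f_{d+2,i}$ in our notation. With the ranks $d\pm1$ in place of $d\pm 2$, each step becomes one exchange between interlacing sets of indices.

Section \ref{sect-2} recalls induced log-concavity and its translation into symmetric functions. Section \ref{sect-3} proves the above chain and contains all of the work. The theorem on matroids is read off in Section \ref{sect-4}.

\section{Induced log-concavity}\label{sect-2}

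In this section we fix notation and recall the standard passage from representations to symmetric functions. All representations are complex, and $q$ is a prime power.

For representations $C,D$ of the symmetric group $\mathfrak{S}_N$, put
\[
C*D=\Ind_{\mathfrak{S}_N\times\mathfrak{S}_N}^{\mathfrak{S}_{2N}}(C\boxtimes D).
\]
For representations $C,D$ of $\GL_N(\mathbb{F}_q)$, put
\[
C*D=\Ind_{P}^{\GL_{2N}(\mathbb{F}_q)}(C\boxtimes D),
\]
where $P$ is the block upper triangular subgroup with two diagonal blocks of size $N$, acting through its quotient $\GL_N(\mathbb{F}_q)\times\GL_N(\mathbb{F}_q)$. Both products extend bilinearly to virtual representations. In either setting, following \cite{GLXYZ}, a polynomial $\sum_iC_it^i$ is called \emph{inductively log-concave} if
\[
C_i*C_i-C_{i-1}*C_{i+1}
\]
is an honest representation for every $i\ge1$.

For a partition $\lambda$ of $N$, let $s_\lambda$ be the Schur function, $V_\lambda$ the irreducible representation of $\mathfrak{S}_N$, and $V_\lambda(q)$ the irreducible unipotent representation of $\GL_N(\mathbb{F}_q)$ indexed by $\lambda$. Given $f=\sum_{\lambda\vdash N}a_\lambda s_\lambda$ with integer coefficients, write
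\[
V_f=\sum_\lambda a_\lambda V_\lambda,\qquad V_f(q)=\sum_\lambda a_\lambda V_\lambda(q).
\]
Thus $f$ is the Frobenius characteristic $\ch\,V_f$. We call $f$ Schur positive if all $a_\lambda\ge 0$, and we write $f\ge_s g$ if $f-g$ is Schur positive.

The map $\ch$ is multiplicative \cite[I.7]{Macdonald}, so $V_f*V_g=V_{fg}$. The Comparison Theorem (\cite[Theorem B]{Curtis}; see \cite[Theorem 2.1]{Proudfoot}) states that $V_\mu(q)*V_\nu(q)$ is unipotent and contains $V_\lambda(q)$ exactly as often as $V_\mu*V_\nu$ contains $V_\lambda$. Hence also $V_f(q)*V_g(q)=V_{fg}(q)$. These two formulas give the following criterion, which is also the starting point of \cite{GLXYZ}.

\begin{prop}\label{prop-transfer}
Let $g_0,g_1,\ldots$ be integral symmetric functions, homogeneous of degree $N$ and almost all zero. If $g_i^2\ge_s g_{i-1}g_{i+1}$ for all $i\ge1$, then $\sum_iV_{g_i}t^i$ and $\sum_iV_{g_i}(q)t^i$ are inductively log-concave.
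\end{prop}

\section{Schur positivity}\label{sect-3}

Let $h_k$ be the complete symmetric function of degree $k$, with $h_0=1$ and $h_k=0$ for $k<0$. For sets of integers $A=\{a_1<\cdots<a_p\}$ and $B=\{b_1<\cdots<b_p\}$, define
\[
\mi{A}{B}=\det\left(h_{b_l-a_k}\right)_{k,l=1}^p.
\]
We refer to the elements of $A$ as rows and to those of $B$ as columns. Writing $A+1=\{a+1: a\in A\}$, we have
\begin{align}\label{eq-shift}
\mi{A+1}{B+1}=\mi{A}{B}.
\end{align}
The Jacobi-Trudi identity \cite[I.5]{Macdonald} says that
\begin{align}\label{eq-jt}
\mi{A}{B}=s_{\lambda/\mu},\qquad \lambda_k=c+k-a_k,\quad \mu_k=c+k-b_k\quad(1\le k\le p),
\end{align}
where $c$ is any integer making all the parts nonnegative, and $s_{\lambda/\mu}=0$ unless $\mu\subseteq\lambda$. By the Littlewood-Richardson rule \cite[I.9]{Macdonald}, every product of such minors is therefore Schur positive.

We say that $A$ \emph{interlaces} $A'=\{a'_1<\cdots<a'_p\}$ if
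\[
a_1\le a'_1\le a_2\le a'_2\le\cdots\le a_p\le a'_p.
\]
The next lemma is the relation of Fulmek and Kleber mentioned in the introduction. We omit the braces around singletons.

\begin{lem}\label{lem-plucker}
Let $A,A',B,B'$ be $p$-element sets of integers such that $A$ interlaces $A'$ and $B$ interlaces $B'$. Fix $z\in B'\setminus B$, and put $X=B\cup z$ and $Y=B'\setminus z$. Then
\begin{align}\label{eq-plucker}
\mi{A}{B}\mi{A'}{B'}
={}&\sum_{x\in B\setminus B'}\mi{A}{X\setminus x}\mi{A'}{Y\cup x}\nonumber\\
&+\sum_{y\in A'\setminus A}\mi{A\cup y}{X}\mi{A'\setminus y}{Y}.
\end{align}
In particular, the left-hand side minus any one term on the right is Schur positive.
\end{lem}

\begin{proof}
For a finite set $S$ of integers, let $\varepsilon_S(x)=(-1)^{\#\{s\in S\,:\,s<x\}}$. Consider the double sum
\[
\sum_{x\in X}\sum_{y\in A'}\varepsilon_X(x)\mi{A}{X\setminus x}\cdot h_{x-y}\cdot\varepsilon_{A'}(y)\mi{A'\setminus y}{Y}.
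\]
Summing the last two factors over $y$ gives the first-column expansion of the determinant with rows $A'$ and with columns $x$ followed by $Y$. This determinant is $0$ if $x\in Y$, and is $\varepsilon_Y(x)\mi{A'}{Y\cup x}$ otherwise. Likewise, summing the first two factors over $x$ gives the first-row expansion of the determinant with rows $y$ followed by $A$ and with columns $X$. This is $0$ if $y\in A$, and is $\varepsilon_A(y)\mi{A\cup y}{X}$ otherwise. Hence
\begin{align}\label{eq-signed}
&\sum_{x\in X\setminus Y}\varepsilon_X(x)\varepsilon_Y(x)\mi{A}{X\setminus x}\mi{A'}{Y\cup x}\nonumber\\
&\qquad\qquad=\sum_{y\in A'\setminus A}\varepsilon_A(y)\varepsilon_{A'}(y)\mi{A\cup y}{X}\mi{A'\setminus y}{Y}.
\end{align}

It remains to find the signs. We have $X\setminus Y=(B\setminus B')\cup z$ and $\varepsilon_X\varepsilon_Y=\varepsilon_B\varepsilon_{B'}$. By interlacing, an element $b_k$ of $B\setminus B'$ exceeds exactly $k-1$ elements of each of $B$ and $B'$, so its sign is $+1$. An element $b'_k$ of $B'\setminus B$ exceeds exactly $k$ elements of $B$ and $k-1$ of $B'$, so the sign of $z$ is $-1$. For the same reason every sign on the right of \eqref{eq-signed} is $-1$. The term $x=z$ is $-\mi{A}{B}\mi{A'}{B'}$, and \eqref{eq-plucker} follows.
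\end{proof}

Now fix $m\ge1$. For $i\ge0$ and $d\ge 2i+1$, define
\[
A_i=\{-m\}\cup\{0,\ldots,i-1\},\quad B_{d,i}=\{1,\ldots,i\}\cup\{d-i\},\quad
f_{d,i}=\mi{A_i}{B_{d,i}}.
\]
Taking $c=d-2i-1$ in \eqref{eq-jt} shows that
\begin{align}\label{eq-shape}
f_{d,i}=s_{(m+d-2i,\,(d-2i+1)^i)/((d-2i-1)^i)}.
\end{align}

\begin{thm}\label{thm-chain}
For $i\ge1$ and $d\ge 2i+3$, we have
\[
f_{d,i}^2\ \ge_s\ f_{d-1,i}\,f_{d+1,i}\ \ge_s\ f_{d,i-1}\,f_{d,i+1}.
\]
\end{thm}

\begin{proof}
We apply Lemma \ref{lem-plucker} twice, both times with
\[
A=A_i=\{-m,0,\ldots,i-1\},\qquad A'=A_i+1=\{1-m,1,\ldots,i\}.
\]
Since $m\ge1$, the set $A$ interlaces $A'$. Since $i+1<d-i-1$, in both cases below $B$ interlaces $B'$ and $z\in B'\setminus B$. We identify the minors by means of \eqref{eq-shift}.

For the first inequality, take $z=d-i+1$ and
\begin{align*}
B&=B_{d,i}=\{1,\ldots,i,\,d-i\},\\
B'&=B_{d,i}+1=\{2,\ldots,i+1,\,d-i+1\}.
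\end{align*}
The left-hand side of \eqref{eq-plucker} is $f_{d,i}^2$. For $x=d-i\in B\setminus B'$ we have $X\setminus x=B_{d+1,i}$ and $Y\cup x=B_{d-1,i}+1$, so the term indexed by $x$ is $f_{d+1,i}f_{d-1,i}$.

For the second inequality, take $z=i+1$ and
\begin{align*}
B&=B_{d-1,i}=\{1,\ldots,i,\,d-i-1\},\\
B'&=B_{d+1,i}+1=\{2,\ldots,i+1,\,d-i+2\}.
\end{align*}
The left-hand side of \eqref{eq-plucker} is $f_{d-1,i}f_{d+1,i}$, while $X=B_{d,i+1}$ and $Y=B_{d,i-1}+1$. For $y=i\in A'\setminus A$ we have $A\cup y=A_{i+1}$ and $A'\setminus y=A_{i-1}+1$, so the term indexed by $y$ is $f_{d,i+1}f_{d,i-1}$. This completes the proof.
\end{proof}

\begin{rem}
The proof also computes both differences. In each application $B\setminus B'=\{1,\max B\}$, and $A'\setminus A$ is $\{i,1-m\}$ for $m\ge2$ and $\{i\}$ for $m=1$. Put $n=d-2i$. Converting the unused terms by \eqref{eq-jt}, we get
\begin{align*}
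f_{d,i}^2-f_{d-1,i}f_{d+1,i}
={}&s_{(m,1^i)}\,s_{(m+n+1,(n+2)^i)/((n-1)^{i-1})}\\
&+s_{(m+1,2^{i-1})}\,s_{(m+n,(n+1)^{i+1})/((n-1)^i)}\\
&+s_{(1^i)}\,s_{(m+n,m+n,(n+2)^i)/((n-1)^i)}
\end{align*}
and
\begin{align*}
&f_{d-1,i}f_{d+1,i}-f_{d,i-1}f_{d,i+1}\\
&\qquad=s_{(m+n-1,n^i)/((n-3)^i)}\,s_{(m+n+1,(n+2)^i)/((n+1)^i)}\\
&\qquad\quad+s_{(m+1,2^i)}\,s_{(m+n+1,(n+2)^i)/(n^{i-1},2)}\\
&\qquad\quad+s_{((n+2)^i)/((n+1)^{i-1})}\,s_{(m+n-2,m+n-2,n^i)/((n-3)^{i+1})},
\end{align*}
where the last term of each identity is omitted if $m=1$. For example, when $m=1$, $d=5$ and $i=1$, their sum reads
\[
s_{(4,2)}^2-s_{(6)}s_{(2,2,2)}
=s_{(1,1)}s_{(5,5)}+s_{(2)}s_{(4,4,2)}+s_{(3,3)}s_{(5,1)}+s_{(2,2)}s_{(5,3)}.
\]
\end{rem}

\section{Kazhdan-Lusztig polynomials of $q$-niform and uniform matroids}\label{sect-4}

Let $m\ge0$ and $d\ge1$. The uniform matroid $U_{m,d}$ has $m+d$ elements, and its bases are all the $d$-element subsets. The $q$-niform matroid $U_{m,d}(q)$ is the truncation to rank $d$ of the matroid of all hyperplanes in $\mathbb{F}_q^{m+d}$. They carry actions of $\mathfrak{S}_{m+d}$ and $\GL_{m+d}(\mathbb{F}_q)$, respectively.

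For a matroid $M$ with an action of a finite group $W$, let $P_M^W(t)$ be the equivariant Kazhdan-Lusztig polynomial defined in \cite{GPY}. Its coefficients are virtual representations of $W$, and their dimensions are the coefficients of the ordinary Kazhdan-Lusztig polynomial $P_M(t)$. As in \cite{GLXYZ}, we start from the published values of these polynomials. The uniform case is due to Gedeon, Proudfoot and Young, its skew form to Gao, Xie and Yang, and the $q$-niform case to Proudfoot.

\begin{thm}[{\cite[Theorem 3.1]{GPY}, \cite[Theorem 3.7]{GXY}, \cite[Theorem 1.2]{Proudfoot}}]\label{thm-formula}
We have $P_{U_{0,d}}^{\mathfrak{S}_{d}}(t)=V_{(d)}$ and, for $m\ge1$,
\[
\ch\,P_{U_{m,d}}^{\mathfrak{S}_{m+d}}(t)=\sum_{i=0}^{\lfloor(d-1)/2\rfloor}s_{(m+d-2i,\,(d-2i+1)^i)/((d-2i-1)^i)}\,t^i.
\]
For every $m\ge0$, the polynomial $P_{U_{m,d}(q)}^{\GL_{m+d}(\mathbb{F}_q)}(t)$ is obtained from $P_{U_{m,d}}^{\mathfrak{S}_{m+d}}(t)$ by replacing each $V_\lambda$ with $V_\lambda(q)$.
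\end{thm}

We can now prove the theorem of Gao, Li, Xie, Yang and Zhang \cite[Theorem 4.4]{GLXYZ}.

\begin{thm}\label{thm-main}
Let $m\ge0$ and $d\ge1$, and let $q$ be a prime power. Then $P_{U_{m,d}}^{\mathfrak{S}_{m+d}}(t)$ and $P_{U_{m,d}(q)}^{\GL_{m+d}(\mathbb{F}_q)}(t)$ are both inductively log-concave.
\end{thm}

\begin{proof}
Let $g_i$ be the coefficient of $t^i$ in $\ch\,P_{U_{m,d}}^{\mathfrak{S}_{m+d}}(t)$. By Theorem \ref{thm-formula} and Proposition \ref{prop-transfer}, we need only show that $g_i^2\ge_s g_{i-1}g_{i+1}$ for $i\ge1$. If $m=0$ or $d<2i+3$, then $g_{i+1}=0$, and the inequality holds because $g_i$ is Schur positive. Otherwise \eqref{eq-shape} gives $g_j=f_{d,j}$ for $j=i-1,i,i+1$, and Theorem \ref{thm-chain} applies.
\end{proof}

The dimension of $C*D$ equals $\dim C\cdot\dim D$ times the index of the subgroup from which we induce. Taking dimensions in Theorem \ref{thm-main} therefore recovers the numerical results of \cite{XZ} and \cite{GLXYZ}.

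\begin{cor}
For all $m\ge0$, $d\ge1$ and prime powers $q$, the polynomials $P_{U_{m,d}}(t)$ and $P_{U_{m,d}(q)}(t)$ are log-concave.
\end{cor}

\end{document}
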